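\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathptmx}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\so}{\mathfrak{so}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short construction of symplectic Calabi--Yau six-manifolds\\ with prescribed fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
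\maketitle

\begin{abstract}
We give a short proof of Fine and Panov's theorem that closed symplectic six-manifolds with $c_1=0$ realise all finitely presented fundamental groups, with $b_2$ and $b_3$ as large as one wishes. The group is encoded in a finite graph, and drawing this graph on a large right-angled polytope gives a hyperbolic four-orbifold. The twistor space of the orbifold is then resolved one involution at a time, by ordinary symplectic cuts. The argument uses neither the telescopic orbifolds of Panov and Petrunin nor toric geometry.
\end{abstract}

\section{Overview}

Call a symplectic manifold \emph{Calabi--Yau} if $c_1=0$ in integral cohomology. A closed four-dimensional example has $b_1\leq4$, by work of Bauer \cite{Bauer} and Li \cite{Li}, so most groups cannot be its fundamental group. Fine and Panov discovered that no restriction of this kind survives in dimension six. The purpose of this article is to give a simpler proof of their result.

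\begin{theorem}[Fine--Panov \cite{FP13}]\label{main}
For every finitely presented group $G$ and every integer $b$, some closed symplectic Calabi--Yau six-manifold has $\pi_1\cong G$, $b_2>b$ and $b_3>b$.
\end{theorem}

We keep the plan of \cite{FP13}, which is to resolve the twistor space of a hyperbolic four-orbifold. In the original proof the work lies in two places, and we replace both. The first is the following theorem, which is quoted there together with a refinement needed for $b_3$.

\begin{theorem}[Panov--Petrunin \cite{PP}]\label{orbifold}
Every finitely presented group is the fundamental group of the topological space $\Hy^4/\Gamma$ for some cocompact lattice $\Gamma$ of orientation-preserving isometries.
\end{theorem}

Panov and Petrunin build a two-dimensional orbihedron whose finite covers realise all finitely presented groups. They tile it by pentagons, thicken it by an explicit gluing of dodecahedra, and then pass from three dimensions to four. We let the polytope depend on $G$, and as a result have no pattern of gluings to design. A square complex with fundamental group $G$ determines a finite graph. This graph can be drawn in $S^3$, and hence on the boundary of a right-angled polytope with small enough facets. The reflection group of the polytope then permutes the vertices of the square complex, and $\Gamma$ is the orientation-preserving stabiliser of a vertex. This is done in \S\ref{hyperbolic}.

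The second is the resolution. The singular surfaces of the twistor space cross one another, and in \cite{FP13} they are resolved simultaneously by a semi-local Delzant construction, which patches together local actions of tori of different dimensions. We write the twistor space as the quotient of a manifold by $\Z_2^k$ and divide by one involution at a time. Each involution has a smooth fixed surface, so one ordinary symplectic cut deals with it and nothing needs patching. This is done in \S\ref{resolution}. In \S\ref{topology} we read off the topology and prove Theorem \ref{main}. A few more lines there recover the companion result of \cite{FP13}.

\begin{theorem}[Fine--Panov \cite{FP13}]\label{simply}
There are closed simply-connected symplectic Calabi--Yau six-manifolds with $b_3=0$ and arbitrarily large $b_2$.
\end{theorem}

Several of the ideas we use are due to others. The symplectic form on the twistor space is Reznikov's \cite{Re}. Its description as a coadjoint orbit is from \cite{FP10}, where the Kummer construction is applied to a single involution of the twistor space of the Davis manifold. Resolving a $\Z_2^k$-quotient by successive involutions is familiar in algebraic geometry; see for instance Cynk and Hulek \cite{CH}. Cutting large polytopes out of a right-angled tessellation goes back to Scott \cite{Scott} and to Agol, Long and Reid \cite{ALR}, and Gaifullin \cite{Ga} used the fineness of their boundaries to prove a different universality property of hyperbolic four-manifolds.

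Apart from standard facts about reflection groups, blow-ups and symplectic cuts, which are recalled where needed, we rely on one classical result. It is used in the same way in \cite{PP}.

\begin{theorem}[Armstrong \cite{Arm}]\label{armstrong}
Let a group $\Lambda$ act properly discontinuously on a simply-connected manifold $M$. Then $\pi_1(M/\Lambda)$ is the quotient of $\Lambda$ by the subgroup generated by the elements which have a fixed point.
\end{theorem}

\section{From groups to hyperbolic orbifolds}\label{hyperbolic}

\subsection{A graph associated to a group}\label{graph}

Fix $G$ and $b\geq0$. Take a finite connected simplicial 2-complex with fundamental group $G$, bisect its edges and divide each triangle into three squares. Then wedge on $b+1$ further squares at a vertex $v_0$. The result is a square complex $K$ with $\pi_1(K,v_0)=G$. Its 1-skeleton $K^1$ has no loops or multiple edges, and $\pi_1(K^1,v_0)$ is free of rank greater than $b$.

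A \emph{move} is a set consisting either of one edge of $K$ or of two opposite sides of a square. Let $L$ be the graph whose vertices are the moves, two distinct moves being adjacent if one contains the other or if together they form the boundary of a square. Its right-angled Coxeter group is
\[
W_L=\langle\, s_x \text{ for each move } x \mid s_x^2=1,\ (s_xs_y)^2=1 \text{ for adjacent } x,y\,\rangle .
\]
We write $s_e$ for $s_{\{e\}}$. Let $T\subset W_L$ be the set of conjugates of the elements $1$, $s_x$, and $s_xs_y$ with $x,y$ adjacent.

Starting from any vertex of $K$, a word in the generators \emph{traces} an edge path. On reading the letter $s_x$ we cross the edge of $x$ which contains our current position, or stay where we are if there is no such edge. A defining relator traces a loop which is constant, or runs back and forth along one edge, or goes once round a square. In every case this loop is null-homotopic in $K$. Hence $W_L$ acts on the right on the vertices of $K$. The stabiliser $H$ of $v_0$ has finite index, and tracing defines a homomorphism $\phi\colon H\to G$.

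\begin{lemma}\label{coxeter}
The map $\phi$ induces an isomorphism $H/\langle H\cap T\rangle\cong G$.
\end{lemma}

\begin{proof}
An edge loop $e_1\cdots e_n$ at $v_0$ is traced by its \emph{edge word} $s_{e_1}\cdots s_{e_n}$, so $\phi$ is onto. An element of $H\cap T$ has the form $utu^{-1}$, where $t$ has length at most two and fixes $v_0u$. An edge loop of length at most two is null-homotopic, so $\phi$ kills $H\cap T$.

For injectivity, consider a word $us_xu'$ representing an element of $H$, and put $v=v_0u$. If $s_x$ fixes $v$, delete it. If $s_x$ carries $v$ across the edge $e\in x$, replace it by $s_e$. The traced loop is unchanged, and the element is multiplied on the left by $us_xu^{-1}$ or $us_es_xu^{-1}$ respectively, which lies in $H\cap T$. Doing this to every letter turns the word into the edge word of its loop. So the class of a word in $H/\langle H\cap T\rangle$ depends only on the loop it traces.

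Homotopic edge loops differ by insertions and deletions of backtracks and boundaries of squares. Each such insertion is achieved by inserting a relator $s_e^2$ or $(s_xs_y)^2$ in the word. Hence the class depends only on the homotopy class of the loop.
\end{proof}

\subsection{Drawing the graph on a right-angled polytope}

Recall that a compact right-angled polytope in $\Hy^4$ is simple: a face of codimension $m$ lies in exactly $m$ facets.

\begin{lemma}\label{polytope}
There is a compact right-angled polytope $P\subset\Hy^4$, each of whose facets is either labelled by a vertex of $L$ or left blank, with the following properties.
\begin{enumerate}
\item The facets with any given label have non-empty connected union, and so do the blank facets.
\item Two distinct labels occur on a pair of intersecting facets if and only if they are adjacent in $L$.
\item No three labelled facets have a common point.
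\item Two blank facets $B_1,B_2$ intersect in a polygon $R$ which meets exactly one facet $F_x$ with each label $x$. The facets $F_x$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Tile $\Hy^4$ by reflecting the compact right-angled 120-cell in its facets, and call the mirrors of this tiling \emph{walls}. They form a locally finite family, and any two are disjoint or orthogonal. We use the Klein model, with the origin on no wall, and measure distances in the Euclidean metric. The \emph{cap} of a wall is the part of the closed unit ball lying strictly beyond it, as seen from the origin.

If finitely many caps cover $S^3$, their complement is a compact right-angled polytope. Moreover, every point of $S^3$ lies in caps of arbitrarily small diameter. Indeed the ray to that point crosses infinitely many walls, since the tiles are compact, and only finitely many walls meet any compact subset of $\Hy^4$.

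Take walls $M_1,M_2$ meeting in a plane $\Pi$. For each vertex $x$ of $L$ choose a small cap meeting the circle $\partial\Pi$, in such a way that their closures are disjoint and all miss some point $\infty\in\partial\Pi$. The corresponding walls $M_x$ cross $\Pi$, and so are orthogonal to $M_1$ and $M_2$. Remove the caps of $M_1$, $M_2$ and all the $M_x$ from the closed ball, leaving a convex body $Q$. The 3-sphere $\partial Q$ consists of one closed flat face for each of these walls, together with an open subset of $S^3$. Stereographic projection from $\infty$ identifies this open set with a quadrant $\R\times(0,\infty)^2$ from which disjoint closed balls centred on $\R\times\{(0,0)\}$ have been removed. In particular it is connected and borders on every flat face. So for each edge $xy$ of $L$ there is an arc $\alpha_{xy}\subset\partial Q$ which joins interior points of the faces in $M_x$ and $M_y$ and misses all other flat faces. As $\partial Q$ has dimension three, we can take these arcs to be disjoint.

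Now cover $S^3$ by finitely many caps of diameter less than $\delta$ and remove them from $Q$. What remains is $P$. The facets created by this step, which we call \emph{small}, have diameter less than $\delta$. Radial projection $\partial Q\to\partial P$ moves points by less than $\delta$, because a point which moves lies in the closure of one of the new caps together with its image. Since the new caps lie within $\delta$ of $S^3$, and the arcs are compact, the following hold once $\delta$ is small enough.
\begin{itemize}
\item The walls $M_1,M_2,M_x$ contain facets $B_1,B_2,F_x$ of $P$, and $R=B_1\cap B_2$ meets every $F_x$.
\item The projection of $\alpha_{xy}$ joins $F_x$ to $F_y$, and all other facets which it meets are small.
\item These small facets lie within $2\delta$ of $\alpha_{xy}$. They therefore miss $B_1$, $B_2$, every $F_z$ with $z\neq x,y$, and the small facets met by the other projected arcs.
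\end{itemize}

For each edge $xy$, choose among the facets met by the projection of $\alpha_{xy}$ a shortest sequence from $F_x$ to $F_y$ in which consecutive facets intersect. By minimality, no other two members of the sequence intersect. Choose one end of the edge, and use it to label all intermediate members. Label each $F_x$ by $x$, and leave all remaining facets blank.

Properties 2 and 4 now hold, as does property 1 for the labels. The $F_x$ are disjoint, and an intermediate facet meets only two other labelled facets, which are disjoint from each other. This gives property 3. It follows that every edge of $P$ lies in a blank facet. The union of the blank facets thus contains the 1-skeleton of $P$, which is connected and meets every facet. This completes property 1.
\end{proof}

\subsection{The lattice}\label{lattice}

Let $W$ be the group generated by the reflections $r_F$ in the facets of $P$, and let $W^+$ be its orientation-preserving subgroup. We recall the standard facts about such groups \cite{Davis}. The group $W$ is discrete, and each orbit in $\Hy^4$ meets $P$ exactly once. The stabiliser of a point of $P$ is generated by the reflections in the facets through that point. Defining relations for $W$ are $r_F^2=1$, and $(r_Fr_{F'})^2=1$ whenever $F$ meets $F'$. The subgroup generated by some of the $r_F$ is defined by the relations involving only those generators.

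Call an isometry \emph{elliptic} if it fixes a point of $\Hy^4$, and write $\Gamma_{\mathrm{ell}}$ for the subgroup generated by the elliptic elements of a group $\Gamma$. By property 2 there is a homomorphism $\rho\colon W\to W_L$ which sends $r_F$ to $s_x$ if $F$ has label $x$, and to $1$ if $F$ is blank. Put
\[
\Gamma=W^+\cap\rho^{-1}(H).
\]
This has finite index in $W$, so it is a cocompact lattice. In view of Theorem \ref{armstrong}, the next result proves Theorem \ref{orbifold}.

\begin{proposition}\label{quotient}
$\Gamma/\Gamma_{\mathrm{ell}}\cong G$.
\end{proposition}

\begin{proof}
Let $N\subset W^+$ be generated by the $W$-conjugates of the half-turns $r_Fr_{F'}$, where $F$ and $F'$ intersect and either have the same label or are both blank. By property 1, passing to $W/N$ leaves one generator for each label and one blank generator. The blank generator is central, since by property 3 every facet meets a blank one. Property 2 then gives $W/N=W_L\times\Z_2$, with $\rho$ inducing the first projection. The generator of $\Z_2$ does not lie in $W^+/N$. So $\rho\colon W^+\to W_L$ is onto with kernel $N$, and $\Gamma/N\cong H$. Note that $N\subset\Gamma_{\mathrm{ell}}$.

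By properties 2 and 3 and the description of stabilisers, $\rho$ sends elliptic elements into $T$. Conversely, each $s_x$, and each $s_xs_y$ with $x,y$ adjacent, is the image of a half-turn $r_Fr_{F'}$; in the first case take $F'$ blank. Thus the elliptic elements of $W^+$ map onto $T$, and those of $\Gamma$ map onto $H\cap T$. Hence $\Gamma/\Gamma_{\mathrm{ell}}\cong H/\langle H\cap T\rangle$, and Lemma \ref{coxeter} applies.
\end{proof}

\section{Resolving one involution at a time}\label{resolution}

\subsection{Calabi--Yau actions}

Let a finite group $A$ act by symplectomorphisms on a closed connected symplectic six-manifold $(X,\omega)$. An invariant compatible almost complex structure makes $TX$ an equivariant complex vector bundle. It therefore has a first Chern class $c_1^A(X)$ in $H^2_A(X;\Z)=H^2(X\times_AEA;\Z)$, which does not depend on the choice made.

\begin{definition}
The action is \emph{Calabi--Yau} if it is effective and $c_1^A(X)=0$.
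\end{definition}

An invariant nowhere-vanishing $(3,0)$-form forces $c_1^A(X)=0$. When $A$ is trivial, the definition just says that $X$ is Calabi--Yau. We write $X^a$ for the fixed set of $a\in A$.

\begin{theorem}\label{resolve}
Given a Calabi--Yau action of $A\cong\Z_2^k$ on $X$, there is a closed symplectic Calabi--Yau six-manifold $\widetilde X$ with
\begin{equation}\label{invariants}
\pi_1(\widetilde X)\cong\pi_1(X/A),\qquad
b_j(\widetilde X)=b_j(X/A)+\sum_{a\neq1}b_{j-2}(X^a/A).
\end{equation}
\end{theorem}

The numbers on the right are the orbifold Betti numbers of Chen and Ruan \cite{CR}. The proof is by induction on $k$, the case $k=0$ being trivial. Choose $\iota\neq1$ in $A$ and put $A'=A/\langle\iota\rangle$. In \S\ref{cut} we construct a manifold $Y$ with a Calabi--Yau action of $A'$. In \S\ref{comparison} we check that the right-hand sides of (\ref{invariants}) are the same for $(Y,A')$ as for $(X,A)$.

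\subsection{A single symplectic cut}\label{cut}

The stabiliser $A_p$ of a point $p\in X$ acts faithfully on $T_pX$, since the action on $X$ is effective and $X$ is connected. The determinant of this representation is the restriction of $c_1^A(X)$ to $H^2(BA_p;\Z)=\operatorname{Hom}(A_p,S^1)$, and so is trivial. Every non-trivial element of $A_p$ therefore has eigenvalues $1,-1,-1$. In particular $C=X^\iota$ is a closed symplectic surface, possibly empty or disconnected, and $\iota$ acts as $-1$ on its normal bundle $\nu$. As $A$ is abelian, it preserves $C$ and acts on the rank two Hermitian bundle $\nu$.

Choose an $A$-invariant unitary connection on $\nu$, and let $\theta$ be the induced connection form for the scalar action of $S^1$ on the non-zero vectors $z\in\nu$. The closed form
\[
\omega|_C+d\left(\tfrac12|z|^2\theta\right)
\]
extends smoothly over the zero section and agrees with $\omega$ along it. The equivariant symplectic neighbourhood theorem \cite{GS} therefore identifies a neighbourhood of the zero section with a neighbourhood of $C$ in $X$, symplectically and $A$-equivariantly. On this neighbourhood the scalar circle action commutes with $A$ and has Hamiltonian $\frac12|z|^2$.

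Remove a small tube $\{|z|<\epsilon\}$ from $X$ and divide by $\iota$, which now acts freely. The circle $S^1/\{\pm1\}$ acts freely on the boundary, which is a level set of its Hamiltonian. Collapsing the boundary orbits is then a symplectic cut in the sense of Lerman \cite{Ler}. It produces a closed connected symplectic manifold $Y$, on which $A'$ acts effectively by symplectomorphisms. The boundary becomes a symplectic submanifold $E=\PP(\nu)$ of codimension two.

Had we not divided by $\iota$, the cut would have been the usual blow-up $\widehat X$ of $X$ along $C$. So $Y=\widehat X/\iota$ as an $A'$-space, and the normal bundle of $E$ in $Y$ is the square of the tautological line bundle of $\PP(\nu)$.

\begin{lemma}\label{chern}
The action of $A'$ on $Y$ is Calabi--Yau.
\end{lemma}

\begin{proof}
We have $Y\setminus E=X^\circ/\iota$ symplectically, where $X^\circ=X\setminus\{|z|\leq\epsilon\}$. Since $\iota$ acts freely on $X^\circ$, pull-back is an isomorphism $H^2_{A'}(Y\setminus E;\Z)\cong H^2_A(X^\circ;\Z)$. Hence $c_1^{A'}(Y)$ vanishes on $Y\setminus E$ and so comes from $H^2_{A'}(Y,Y\setminus E;\Z)$. The Thom isomorphism identifies this group with $H^0_{A'}(E;\Z)$. Thus
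\[
c_1^{A'}(Y)=\sum_in_i[E_i],\qquad n_i\in\Z,
\]
where the $E_i$ are the $A'$-orbits of components of $E$ and $[E_i]$ is the equivariant dual class. Forget the group action, and evaluate both sides on a fibre $\ell\cong\C\PP^1$ of $E\to C$ lying in $E_i$. Along this symplectic sphere, $TY$ is the sum of $T\ell$, the trivial normal bundle of $\ell$ in $E$, and the normal bundle of $E$. The left side gives $2+0-2=0$ and the right side gives $-2n_i$. So every $n_i$ is zero.
\end{proof}

\subsection{Comparing the two quotients}\label{comparison}

From now on only the topology of $\widehat X$ matters. We regard it as $X$ with each point $p\in C$ replaced by the projective line $\PP(\nu_p)$. We use two standard properties of blow-ups along submanifolds of real codimension four (see \cite{McD}). The blow-down map is an isomorphism on fundamental groups, and there is an exact sequence
\begin{equation}\label{blowup}
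0\to H^j(X;\R)\to H^j(\widehat X;\R)\to H^{j-2}(C;\R)\to0,
\end{equation}
given by pull-back and by integration over the fibres of $\PP(\nu)\to C$.

\begin{lemma}\label{compare}
The following hold.
\begin{enumerate}
\item $\pi_1(Y/A')\cong\pi_1(X/A)$.
\item $b_j(Y/A')=b_j(X/A)+b_{j-2}(X^\iota/A)$.
\item If $a\in A$ has image $a'\neq1$ in $A'$, then $Y^{a'}/A'$ is homeomorphic to $(X^a/A)\sqcup(X^{a\iota}/A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $Y/A'=\widehat X/A$. Let $M$ be the universal cover of $X$, and let $\Lambda$ be the group of all lifts to $M$ of elements of $A$. The universal cover of $\widehat X$ is the blow-up $\widehat M$ along the preimage of $C$, and we have $M/\Lambda=X/A$ and $\widehat M/\Lambda=\widehat X/A$. An element of $\Lambda$ has a fixed point in $\widehat M$ if and only if it has one in $M$, because a complex linear map has an eigenline. Part 1 now follows from Theorem \ref{armstrong}.

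The real cohomology of a quotient by a finite group is the invariant cohomology upstairs. So part 2 follows by taking $A$-invariants in (\ref{blowup}).

For part 3, the preimage of $Y^{a'}$ in $\widehat X$ is $\widehat X^a\cup\widehat X^{a\iota}$. The surfaces $X^a$ and $X^{a\iota}$ are disjoint away from $C$. If one of them contains a point $p\in C$ then so does the other, and in a suitable basis of $T_pX$ the elements $\iota,a,a\iota$ act as
\[
\diag(1,-1,-1),\qquad\diag(-1,1,-1),\qquad\diag(-1,-1,1).
\]
Near $p$, then, $X^a$ and $X^{a\iota}$ are two distinct lines in $\nu_p$, and these lines are the only points of $\PP(\nu_p)$ fixed by $a$ or $a\iota$. Hence $\widehat X^a\cup\widehat X^{a\iota}$ is the disjoint union of the proper transforms of $X^a$ and $X^{a\iota}$. Blowing down maps these homeomorphically and equivariantly onto $X^a$ and $X^{a\iota}$.
\end{proof}

Lemmas \ref{chern} and \ref{compare} complete the inductive step, and Theorem \ref{resolve} is proved.

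\section{The twistor space and the topology of its resolution}\label{topology}

\subsection{The twistor space}

Let $Z=\SO_0(4,1)/\U(2)$ be the space of pairs $(p,J)$, where $p\in\Hy^4$ and $J$ is an orthogonal complex structure on $T_p\Hy^4$ inducing the given orientation. It is an $S^2$-bundle over $\Hy^4$, and so is simply connected. We include the short proof of the following known fact.

\begin{lemma}[\cite{Re,FP10}]\label{twistor}
$Z$ carries a symplectic form, a compatible almost complex structure and a nowhere-vanishing $(3,0)$-form, all invariant under $\SO_0(4,1)$. The fibres of $Z\to\Hy^4$ are symplectic.
\end{lemma}

\begin{proof}
The space $Z$ is the adjoint orbit of the standard complex structure $\xi\in\so(4)\subset\so(4,1)$. The trace form identifies it with a coadjoint orbit, whose invariant symplectic form is given at $\xi$ by $\omega(u,v)=\tr([\xi,u]v)$. The tangent space there is $\mathfrak p\oplus\mathfrak q$, where $\mathfrak p$ consists of the symmetric matrices in $\so(4,1)$, and $\mathfrak q$, the tangent space to the fibre, consists of the elements of $\so(4)$ anticommuting with $\xi$.

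With the complex structures $\ad\xi$ and $\frac12\ad\xi$ respectively, $\mathfrak p$ and $\mathfrak q$ are the representations $\C^2$ and $\Lambda^2\C^2$ of $\U(2)$. The trace form is positive on $\mathfrak p$ and negative on $\mathfrak q$, so reversing the complex structure on $\mathfrak q$ gives one which is compatible with $\omega$. The tangent representation is then $\C^2\oplus(\Lambda^2\C^2)^*$, whose determinant is trivial.
\end{proof}

\begin{proposition}\label{manifold}
Let $W$ be the reflection group of any compact right-angled polytope in $\Hy^4$, and let $\Gamma\subset W^+$ have finite index. There is a closed symplectic Calabi--Yau six-manifold $\widetilde X$ with
\[
\pi_1(\widetilde X)\cong\Gamma/\Gamma_{\mathrm{ell}},\qquad
b_j(\widetilde X)=b_j(Z/\Gamma)+\sum_{[\gamma]}b_{j-2}(\Sigma_\gamma).
\]
The sum is over the conjugacy classes of non-trivial elliptic elements of $\Gamma$, and $\Sigma_\gamma$ is the quotient of $Z^\gamma$ by the centraliser of $\gamma$ in $\Gamma$. Each $\Sigma_\gamma$ is non-empty.
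\end{proposition}

\begin{proof}
The abelianisation of $W$ is the $\Z_2$-vector space with the facets as a basis, and the stabiliser of any point of $\Hy^4$ injects into it. So $\Gamma_0=\Gamma\cap[W,W]$ acts freely, and $A=\Gamma/\Gamma_0\cong\Z_2^k$ for some $k$. By Lemma \ref{twistor}, the action of $A$ on the closed manifold $X=Z/\Gamma_0$ is Calabi--Yau. Apply Theorem \ref{resolve}, noting that $X/A=Z/\Gamma$.

An element fixing $p\in\Hy^4$ rotates the sphere over $p$ and so has a fixed point on it. Thus $Z^\gamma$ is non-empty exactly when $\gamma$ is elliptic, and Theorem \ref{armstrong} gives $\pi_1(Z/\Gamma)\cong\Gamma/\Gamma_{\mathrm{ell}}$. Next, if $z\in Z$ lies over a point of $X^a$, then exactly one lift $\gamma\in\Gamma$ of $a$ fixes $z$. Therefore
\[
\bigsqcup_{a\neq1}X^a/A\;\cong\;\{(\gamma,z):\gamma\neq1,\ \gamma z=z\}/\Gamma\;\cong\;\bigsqcup_{[\gamma]}\Sigma_\gamma,
\]
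where $\Gamma$ acts on the first coordinate by conjugation. This gives the Betti numbers.
\end{proof}

\subsection{Large Betti numbers}\label{betti}

We first describe $\Sigma_\tau$ when $\tau\in\Gamma$ is the half-turn about the plane $\Pi$ spanned by a 2-face $R$ of the polytope. At a point $p\in\Pi$ exactly two of the complex structures $J$ commute with $\tau$, one for each orientation of $T_p\Pi$. So $Z^\tau$ consists of two copies of $\Pi$, indexed by its orientations.

The centraliser of $\tau$ in $W$ is the stabiliser of $\Pi$. We claim that this is the group $W_R$ generated by the reflections in all facets meeting $R$, including the two which contain it. Certainly $W_R$ preserves $\Pi$, and acts on it as the reflection group of the polygon $R$. Conversely, suppose that $\gamma\in W$ preserves $\Pi$, and let $p$ be an interior point of $R$. Then $w\gamma p\in R$ for some $w\in W_R$. Each orbit meets the polytope only once, so $w\gamma$ fixes $p$ and hence lies in $W_R$. This proves the claim, and shows that
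\[
\Sigma_\tau=Z^\tau/\Delta,\qquad\text{where }\Delta=\Gamma\cap W_R.
\]

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{manifold} to the lattice $\Gamma$ of \S\ref{lattice}. By Proposition \ref{quotient}, $\pi_1(\widetilde X)\cong G$. Let $R=B_1\cap B_2$ be the polygon of Lemma \ref{polytope}.

Each side of $R$ is cut out by one further facet. There is one labelled side for each move, and these sides are disjoint, so there are at least as many blank sides as moves. The number of moves exceeds $b$, because $K$ has more than $b$ edges. The facet $F$ of each blank side gives a half-turn $r_{B_1}r_F\in\Gamma$. These half-turns are distinct in the abelianisation of $W$, so no two are conjugate. Hence $b_2(\widetilde X)>b$.

Now take $\tau=r_{B_1}r_{B_2}\in\Gamma$. The space $\Pi/\Delta$ is the quotient of $\Sigma_\tau$ by the involution $J\mapsto-J$, so
\[
b_3(\widetilde X)\geq b_1(\Sigma_\tau)\geq b_1(\Pi/\Delta).
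\]
A word in the generators of $W_R$ traces an edge path in $K$, if we read $r_{F_x}$ as $s_x$ and ignore the blank letters. Since the $F_x$ are disjoint, no defining relator of $W_R$ involves two of them. The relators therefore trace loops which are null-homotopic already in the graph $K^1$, and we obtain a homomorphism $\Delta\to\pi_1(K^1,v_0)$. It is onto: write the edge word of a loop in the letters $r_{F_x}$, and append $r_{B_1}$ if the length is odd. Its target is free, so it kills all elements of finite order. By Theorem \ref{armstrong} it factors through $\pi_1(\Pi/\Delta)$. Hence $b_1(\Pi/\Delta)\geq b_1(K^1)>b$.
\end{proof}

\subsection{Simply-connected examples with $b_3=0$}

\begin{proof}[Proof of Theorem \ref{simply}]
Apply Proposition \ref{manifold} with $\Gamma=W^+$, for a polytope $P$ with many vertices; Lemma \ref{polytope} supplies these. The space $\Hy^4/\Gamma$ is the double of $P$, a 4-sphere, so $\Gamma=\Gamma_{\mathrm{ell}}$ and $\widetilde X$ is simply connected. By the Leray--Hirsch theorem, $H^*(Z/\Gamma_0;\R)$ is free over $H^*(\Hy^4/\Gamma_0;\R)$ on the $A$-invariant classes $1$ and $[\omega]$. Taking invariants gives $b_3(Z/\Gamma)=b_3(S^4)+b_1(S^4)=0$.

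A non-trivial elliptic element of $\Gamma$ is conjugate in $W$ to the half-turn about a 2-face of $P$ or to the central symmetry at a vertex. Both of these commute with a reflection, so the conjugating element can be taken in $\Gamma$. For a half-turn, $\Delta$ acts on $\Pi$ as the whole reflection group of the 2-face, and $\Sigma_\gamma$ is the double of that face. For a central symmetry, $\Sigma_\gamma$ is the quotient of a fibre of $Z$ by a finite group of rotations. Every $\Sigma_\gamma$ is thus a sphere, and $b_3(\widetilde X)=0$. Distinct vertices give distinct conjugacy classes, so $b_2(\widetilde X)$ is at least the number of vertices of $P$.
\end{proof}

\section{Closing remarks and a question}

The facets of $P$ lie in walls of the tiling by 120-cells, so $\Gamma$ has finite index in the reflection group of the 120-cell. Although $P$ depends on $G$, we have therefore recovered the telescopic property of that one group, which is the form in which Theorem \ref{orbifold} appears in \cite{PP}. The argument does not give the three-dimensional results of \cite{PP}, since the graph $L$ need not be planar.

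The induction in \S\ref{resolution} needs the involution to be central, and needs a global quotient to start from. It does not settle the conjecture of \cite{FP13} on crepant resolutions of general six-dimensional symplectic Calabi--Yau orbifolds.

Finally, we have made no attempt to keep the number of cuts small. One cut would suffice to realise $G$ if the following question had a positive answer. Its three-dimensional version is asked in \cite{PPsurvey}.

\begin{question}
Is every finitely presented group the fundamental group of the quotient of a closed oriented hyperbolic four-manifold by one orientation-preserving isometric involution?
\end{question}

\end{document}
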